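\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{notation}[prop]{Notations}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\se}{\mathsf e}
\newcommand{\sq}{\mathsf q}
\newcommand{\sm}{\mathsf m}
\newcommand{\bc}{\mathbf c}
\newcommand{\br}{\mathbf r}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\WP}{\mathrm{WP}}
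\newcommand{\IP}{\mathrm{IP}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2.}}

\title[From Boltzmann to Navier-Stokes-Fourier with finite energy]{The Navier-Stokes-Fourier limit of the Boltzmann equation for initial data with finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that strong solutions of the hard sphere Boltzmann equation converge to the solution of the incompressible Navier-Stokes-Fourier system, for as long as the latter is regular, when the initial fluctuation has Sobolev regularity in position and only two moments in velocity. The fluctuation may be large and ill-prepared, on the torus or in the whole space. A theorem of Gervais, which requires more than three moments, is thereby extended to the exact range of polynomially weighted $L^p$ spaces. The main step is a study of the first mean free time, during which the energy carried by very fast particles behaves like a diffusing quantity in logarithmic time.
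\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The models}

\subsubsection{The Boltzmann equation}
Let $d\in\{2,3\}$, and let $\Omega$ be $\R^d$ or $\T^d=(\R/2\pi\mathbb Z)^d$. In the incompressible scaling, the density $F(t,x,v)$ of a gas of hard spheres with Knudsen number $\eps\in(0,1)$ solves
\[
\eps^2\partial_tF+\eps v\cdot\nabla_xF=Q(F,F).
\]
The symmetric bilinear operator $Q$ acts on $v\in\R^d$ and is defined by
\begin{gather*}
\int Q(f,g)\varphi\dd v=\frac12\iiint f g_*\,|v-v_*|\,(\varphi'+\varphi_*'-\varphi-\varphi_*)\dd\sigma\dd v_*\dd v,\\
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\end{gather*}
Here $g_*=g(v_*)$, $\varphi'=\varphi(v')$, and so on, and we normalize the uniform measure $\dd\sigma$ on $\mathbb S^{d-1}$ to have mass one. Writing $F=M+\eps f^\eps$ with $M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$ leads to
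\begin{equation}\label{B}\tag{B$^\eps$}
\partial_tf^\eps=\frac1{\eps^2}(\cL-\eps v\cdot\nabla_x)f^\eps+\frac1\eps Q(f^\eps,f^\eps),\qquad f^\eps(0)=f^\eps_\ini,
\end{equation}
where
\[
\cL h=2Q(M,h)=Kh-\nu h-M\int|v-v_*|h_*\dd v_* .
\]
The positive operator $K$ has adjoint $K^*\varphi(v)=2\iint M_*|v-v_*|\varphi'\dd\sigma\dd v_*$. The collision frequency $\nu(v)=\int M_*|v-v_*|\dd v_*$ is comparable to $\jb v=(1+|v|^2)^{1/2}$, and $\nu(v)\ge|v|$.

\subsubsection{Micro-macro decomposition}
To a fluctuation $f$ we attach
\begin{gather*}
\rho_f=\int f\dd v,\qquad u_f=\int vf\dd v,\qquad \theta_f=\frac1d\int(|v|^2-d)f\dd v,\\
\Pi f=\Big(\rho_f+u_f\cdot v+\theta_f\frac{|v|^2-d}2\Big)M,\qquad f_\bot=f-\Pi f .
\end{gather*}
We call $f$ \emph{macroscopic} if $f=\Pi f$, in which case we identify it with $(\rho_f,u_f,\theta_f)$, and \emph{microscopic} if $\Pi f=0$. The conservation laws read $\Pi Q=0$.

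Let $\bc=\sqrt{(d+2)/d}$, and put $\br(\omega)=(1,\bc\,\omega,2/d)$ for $\omega\in\mathbb S^{d-1}$. For $\xi\ne0$, the projector $\Pi$ is the sum of four orthogonal projectors of $H=L^2(M^{-1}\dd v)$. They are $\Pi_{\pm1}(\xi)$, onto $\br(\pm\xi/|\xi|)$; $\Pi_{\rm inc}(\xi)$, onto $\{(0,u,0):u\cdot\xi=0\}$; and $\Pi_{\rm Bou}$, onto $(-1,0,1)$. We set $\Pi_0=\Pi_{\rm inc}+\Pi_{\rm Bou}$ and $\Pi_0(0)=\Pi$. With $D=-i\nabla_x$, the \emph{well-prepared} and \emph{ill-prepared} parts of $f$ are
\[
f_\WP=\Pi_0(D)f,\qquad f_\IP=\Pi f-f_\WP .
\]

\subsubsection{The hydrodynamic model}
The limit is the macroscopic function $f^0=(\rho,u,\theta)$ which solves
\begin{equation}\label{INSF}\tag{INSF}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u-\mu\Delta u=-\nabla p,&&\nabla\cdot u=0,\\
&\partial_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta=0,&&\nabla(\rho+\theta)=0,
\end{aligned}\right.\qquad f^0(0)=f_{\ini,\WP},
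\end{equation}
the mean of $\rho$ being constant in time on the torus. The constants $\mu,\kappa>0$ are determined by $\cL$ (see Section \ref{sec:EP}). We fix $s>d/2$ throughout, and we call $T\in(0,\infty]$ a \emph{regular time} if
\begin{equation}\label{regT}
(\rho,u,\theta)\in L^\infty([0,T);H^s_x),\qquad\nabla(\rho,u,\theta)\in L^2([0,T);H^s_x).
\end{equation}
Every $T$ smaller than the lifespan of the $H^s$ solution is regular. So is $T=\infty$ when $d=2$ or when the datum is small.

\subsubsection{Hydrodynamic limits}
For renormalized solutions, the program of C.~Bardos, F.~Golse and C.~D.~Levermore \cite{BGL} led to the weak convergence theorem of F.~Golse and L.~Saint-Raymond \cite{GSR}. It assumes a relative entropy of order $\eps^2$, which forces the limiting initial fluctuation to lie in $L^2_xH$ and so excludes a fixed polynomial tail.

For strong solutions with Gaussian decay, the limit was proved by C.~Bardos and S.~Ukai \cite{BU} for small data, and by I.~Gallagher and I.~Tristani \cite{GT} for large data. Polynomial tails became accessible with the work of M.~P.~Gualdani, S.~Mischler and C.~Mouhot \cite{GMM}, who solved \eqref{B} on the torus for $\eps=1$ and small data with $\alpha>2$ moments. M.~Briant, S.~Merino-Aceituno and C.~Mouhot \cite{BMM} obtained bounds uniform in $\eps$, hence weak convergence, for small smooth data, again with $\alpha>2$. Strong convergence for large data is due to P.~Gervais. His statement uses the norms
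\[
\|f\|_{\cE^{p,\alpha}}=\|\jb v^\alpha f\|_{L^p_vH^s_x},\qquad\|f\|_{E^\beta}=\|\jb v^\beta M^{-1/2}f\|_{L^\infty_vH^s_x}.
\]

\begin{theo}[{\cite[Theorem 4]{Ger}}]\label{thm:Ger}
Let $p\in[1,\infty]$ and $\beta>d/2+1$. There is a threshold $\alpha_*(p)\ge3+d/p'$ with the following property. Let $\alpha>\alpha_*(p)$ and $f^\eps_\ini=f_\ini\in\cE^{p,\alpha}$. On $\T^d$, assume that $\Pi f_\ini$ is well-prepared and mean-free. On $\R^2$, assume that the fluid datum is integrable. If \eqref{INSF} has a solution in $L^\infty([0,T);H^s_x)\cap L^2([0,T);H^{s+1}_x)$, then for small $\eps$ the equation \eqref{B} has a solution on $[0,T)$, and
\begin{equation}\label{split}
\begin{gathered}
f^\eps=f^0+u^\eps_\ac+u^\eps_1+u^\eps_\infty,\qquad u_1^\eps(0)=f_{\ini,\bot},\qquad u^\eps_\infty(0)=0,\\
\|u^\eps_1(t)\|_{\cE^{p,\alpha}}\le Ce^{-\gamma t/\eps^2}\|f_{\ini,\bot}\|_{\cE^{p,\alpha}},\qquad\lim_{\eps\to0}\ \sup_{t<T}\|u^\eps_\infty(t)\|_{E^\beta}=0,
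\end{gathered}
\end{equation}
where $u^\eps_\ac$ is an acoustic term tending weakly to zero and $C,\gamma>0$ do not depend on $f_\ini$.
\end{theo}

Since then, P.~Gervais and B.~Lods \cite{GL} have treated a large class of collision operators on $\R^d$ in a Hilbert space setting which includes polynomially weighted $L^2_v$ spaces. K.~Carrapatoso, I.~Gallagher and I.~Tristani \cite{CGT} have lowered the regularity of the fluid datum to $H^{1/2}(\T^3)$, with Gaussian weights.

All these results on strong solutions need strictly more than two moments, whereas two moments suffice to define $\Pi f_\ini$, and hence the expected limit. They also suffice to solve the spatially homogeneous equation, by a theorem of S.~Mischler and B.~Wennberg \cite{MW}. We prove that they suffice for the hydrodynamic limit.

\subsection{Statement of the main results}

\begin{notation}
For $h=h(v)$ we write $|h|_{p,\alpha}=\|\jb v^\alpha h\|_{L^p}$, and $|h|_k=|h|_{1,k}$ is the norm of $L^1_k$. The space $X_k$ is defined by
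\[
\|f\|_{X_k}^2=\int\jb\xi^{2s}\,|\widehat f(\xi,\cdot)|_k^2\dd\xi,
\]
where $\widehat f$ is the Fourier transform in $x$ and $\dd\xi$ is the counting measure on $\mathbb Z^d$ if $\Omega=\T^d$. We call $(p,\alpha)\in[1,\infty]\times\R$ \emph{admissible} if $\jb v^{2-\alpha}\in L^{p'}$, that is, if
\[
\alpha>2+d/p'\qquad\text{or}\qquad(p,\alpha)=(1,2).
\]
In this case $\cE^{p,\alpha}\subset\cE^{1,2}\subset X_2$, by the inequalities of H\"older and Minkowski.
\end{notation}

Solutions are understood in the sense of distributions. Our main result is set in the energy space $X_2$.

\begin{theo}\label{thm:main}
Let $\Omega=\R^d$ or $\T^d$, and $k\in(3,4]$. Let $f_\ini\in X_2$, let $T$ be a regular time for \eqref{INSF}, and let $f^\eps_\ini\to f_\ini$ in $X_2$. Then for all small enough $\eps$:
\begin{itemize}
\item the equation \eqref{B} has a unique solution
\[
f^\eps\in\cC([0,T);X_2)\cap L^1_{\rm loc}((0,T);X_k);
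\]
\item this solution satisfies
\begin{equation}\label{main}
\lim_{\eps\to0}\ \sup_{0\le t<T}\big\|f^\eps(t)-f^0(t)-u^\eps_\ac(t)-e^{t\cL/\eps^2}f_{\ini,\bot}\big\|_{X_2}=0,
\end{equation}
and $\|e^{t\cL/\eps^2}f_{\ini,\bot}\|_{X_2}\le Ce^{-\gamma t/\eps^2}\|f_{\ini,\bot}\|_{X_2}$, where $C,\gamma>0$ depend only on $d$;
\item the term $u^\eps_\ac$ is macroscopic, starts from $f_{\ini,\IP}$, and vanishes if $f_{\ini,\IP}=0$. Its coefficients tend to zero weakly-$*$ in $L^\infty([0,T);H^s_x)$.
\end{itemize}
\end{theo}

The acoustic term is described in Section \ref{sec:av} and in \eqref{acmean}. On $\R^d$ it is a linear damped wave, as in \cite{GT,Ger}. The finer conclusion of Theorem \ref{thm:Ger} holds in every admissible space.

\begin{theo}\label{thm:Lp}
Let $(p,\alpha)$ be admissible and $\beta\ge0$. If $f^\eps_\ini=f_\ini\in\cE^{p,\alpha}$ in Theorem \ref{thm:main}, then \eqref{split} holds for small $\eps$, with $C,\gamma>0$ independent of $f_\ini$.
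\end{theo}

Neither the range of $(p,\alpha)$ nor the strong convergence of the data can be relaxed.

\begin{prop}\label{prop:sharp}
Let $0\neq a\in H^s_x$, mean-free if $\Omega=\T^d$. Consider data $f^\eps_\ini=a(x)\phi_\eps(v)$, where $\phi_\eps\ge0$ is radial, bounded and compactly supported, and $\int|v|^2\phi_\eps\dd v=1$.
\begin{enumerate}
\item If $(p,\alpha)$ is not admissible, one can choose $\phi_\eps$ so that $f^\eps_\ini\to0$ in $\cE^{p,\alpha}$, while $f^\eps_\WP$ converges to the nonzero solution of \eqref{INSF} with $u=0$ and $\theta=e^{\kappa t\Delta}a/(d+2)$.
\item Let $\phi_\eps$ be supported in $\{|v|\ge L_\eps\}$, with $\eps^2\log L_\eps\to\infty$. Then $f^\eps_\ini$ is bounded in $\cE^{1,2}$ and $\Pi f^\eps_\ini\to(0,0,a/d)$, but $\sup_{t\ge\eps^2}\|f^\eps(t)\|_{X_4}\to0$.
\end{enumerate}
\end{prop}

\begin{rem}
For $p=1$, the condition $\alpha>3$ of Theorem \ref{thm:Ger} becomes $\alpha\ge2$. For $p=\infty$ we need $\alpha>d+2$. The additional assumptions on $\T^d$ and $\R^2$ are removed. In a non-admissible space, the temperature of a general datum is not even defined. On the other hand, we keep the regularity $s>d/2$ of \cite{Ger}, and we prove no rate of convergence.
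\end{rem}

\begin{rem}
The uniqueness class imposes nothing at $t=0$ beyond continuity in $X_2$. A condition at positive times is natural, since the homogeneous equation has solutions with increasing energy \cite{LW}.
\end{rem}

\subsection{Notations}
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\eps$, of time and of frequency. The letter $\gamma$ denotes a small positive constant, which we decrease when needed. Convolution in time is $(S*F)(t)=\int_0^tS(t-t')F(t')\dd t'$. Convolution in $\xi$ is denoted by $\star$, and the Fourier transform is normalized so that $\widehat{fg}=\widehat f\star\widehat g$. We shall constantly use
\[
\tau=t/\eps^2,\qquad\zeta=\eps\xi,\qquad\delta=\min(1,|\zeta|),\qquad
\chi(\xi)=\begin{cases}\min(1,|\xi|)^{1/2}&\text{if }\Omega=\R^d,\\1&\text{if }\Omega=\T^d,\end{cases}
\]
and $\|a\|_{(s)}=\|\jb\xi^sa\|_{L^2_\xi}$. For an operator $L$ in the velocity variable, $L_\zeta=L-iv\cdot\zeta$. Finally,
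\[
S_\zeta(\tau)=e^{\tau\cL_\zeta},\qquad U^\eps(t)=S_{\eps D}(t/\eps^2),\qquad\Psi^\eps(f,g)=\eps^{-1}U^\eps*Q(f,g).
\]

\subsection{Main reductions}
In the kinetic time $\tau$, the equation reads
\begin{equation}\label{Bkin}
\partial_\tau f=\cL_{\eps D}f+\eps Q(f,f).
\end{equation}
We prove that on $0\le\tau\le1$ the solution is within $O(\eps^{1/2})$ of the linear flow, and that it has four moments at $\tau=1$ (Proposition \ref{prop:layer}). It then remains to prove the limit for data converging in $X_4$ (Proposition \ref{prop:long}).

The first statement is the heart of the paper. The operator $Q$ loses one power of $v$. In $L^1_k$ with $k>2$, the linear flow gains that power back after integration in time, but this fails for $k=2$. A particle of speed $L$ needs about $\log L$ generations of collisions to pass its energy to the bulk. An estimate which loses a factor $1+C\eps$ at each generation therefore loses a power of $L$.

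To avoid this, we regard $\log\tau\in(-\infty,0]$ as the time variable. At time $\tau$ the colliding particles have speed of order $1/\tau$. We show that their evolution has one conserved quantity, the energy, and a spectral gap, and that the frequency $\xi$ is damped at rate $\delta^2$. The nonlinearity carries no energy. It reaches the slow mode only through terms of order $\delta^2$, or of order $\delta$ times the heat flux, and the heat flux is itself small by parity. This is enough to sum over infinitely many generations.

\subsection{Comparison with previous works}
Several of our tools are borrowed. The splitting of $\cL$ is a variant of that of \cite{GMM}, and the $L^p$ bounds on the gain term are close to those of \cite{ACG}. The decomposition of the solution into a polynomial and a Gaussian part comes from \cite{BMM,Ger}, and the fixed point around the fluid solution from \cite{GT}. Taking the time norm first is an idea of Chemin and Lerner \cite{CL}, used for this problem in \cite{CGT}. On the torus we filter the acoustic waves as Schochet did \cite{Sch}. That their resonant interactions reduce to Burgers equations is known from the low Mach number limit, see \cite{Mas,Dan} and also \cite{JL}.

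The creation of moments is classical for the homogeneous equation \cite{MW}, and our use of Harris' theorem follows Hairer and Mattingly \cite{HM}. What is new, to our knowledge, is the analysis in logarithmic time of Section \ref{sec:energy}, which makes the creation of moments available for the inhomogeneous nonlinear equation, uniformly in $\eps$.

\subsection{Outline of the paper}
Section \ref{sec:poly} collects estimates which hold above the energy level. Section \ref{sec:energy} deals with the first mean free time and with uniqueness, and Section \ref{sec:semi} with later times. The main results are proved in Section \ref{sec:proof}. The appendix contains two product laws.

\section{Study in the polynomial spaces}\label{sec:poly}

In this section $\alpha>2+d/p'$, $\beta\ge0$ and $W=\jb v^{-\beta}M^{1/2}$.

\subsection{Bounds on the collision operator}
Let $\vartheta$ be the angle between $\sigma$ and $v-v_*$, so that $|v'-v_*|=\cos(\vartheta/2)|v-v_*|$. The number $b(k)=2\int\cos^k(\vartheta/2)\dd\sigma$ equals $1$ for $k=2$ and is smaller than $1$ for $k>2$. Dominated convergence gives the Povzner-type relation
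\begin{equation}\label{povzner}
K^*\jb\cdot^k(v)=\big(b(k)+o(1)\big)\,\nu(v)\jb v^k\qquad(|v|\to\infty).
\end{equation}

Fix $v_*$ and $\vartheta$, and let $\sigma$ be uniformly distributed among the unit vectors making the angle $\vartheta$ with $v-v_*$. The operator which sends a density of $v$ to the resulting density of $v'$ is a doubly stochastic average on the spheres centered at $v_*$, followed by a homothety of ratio $\cos(\vartheta/2)$. A symmetric statement holds for fixed $v$. Thus
\begin{equation}\label{push}
\begin{aligned}
&\text{for fixed $v_*,\vartheta$, the operator induced by $v\mapsto v'$ has $L^p$ norm at most }\cos(\vartheta/2)^{-d/p'},\\
&\text{for fixed $v,\vartheta$, the operator induced by $v_*\mapsto v'$ has $L^p$ norm at most }\sin(\vartheta/2)^{-d/p'}.
\end{aligned}
\end{equation}

We have $|Q(f,g)|\le\Gamma(|f|,|g|)+\Gamma(|g|,|f|)$, where
\[
\int\Gamma(f,g)\varphi\dd v=\iiint_{|v_*|\le|v|}fg_*|v-v_*|(2\varphi'+\varphi+\varphi_*)\dd\sigma\dd v_*\dd v .
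\]

\begin{lem}\label{lem:Q}
For $f,g\ge0$ and $k\ge0$,
\[
|\Gamma(f,g)|_k\lesssim|f|_{k+1}|g|_0,\qquad|\Gamma(f,g)|_{p,\alpha}\lesssim|f|_{p,\alpha+1}|g|_{p,\alpha},\qquad\Gamma(W,W)\lesssim\nu W .
\]
\end{lem}

\begin{proof}
On the domain of integration, $|v-v_*|+\jb{v'}+\jb{v_*}\lesssim\jb v$, which gives the first bound. On this domain we also have
\[
\jb{v'}^\alpha\lesssim\cos^\alpha(\vartheta/2)\jb v^\alpha+\one_{\vartheta>\pi/2}\jb{v_*}^\alpha .
\]
By \eqref{push}, the gain term is at most $C(|f|_{p,\alpha+1}|g|_0+|f|_1|g|_{p,\alpha})$ in the norm $|\cdot|_{p,\alpha}$. The two other terms clearly satisfy the same bound, and H\"older's inequality gives the second claim. The third follows from the change of variables $(v,v_*)\leftrightarrow(v',v'_*)$ and from $W'W'_*\le WM_*^{1/2}$.
\end{proof}

\subsection{Splitting of the linearized operator}
By Carleman's representation, $K$ has the kernel
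\begin{equation}\label{kernel}
\mathsf k(v,w)=\frac{c_d}{|v-w|}\int_{y\perp v-w}M(v+y)\big(|v-w|^2+|y|^2\big)^{\frac{3-d}2}\dd y\lesssim\frac{\jb v\jb w}{|v-w|}.
\end{equation}
Let $K_R$ be obtained by setting this kernel to zero on $\{|v|\le R,\ |w|\le R,\ |v-w|\ge1/R\}$. We write $\cL=\cA+\cB$ with $\cB=K_R-\nu$. Then
\begin{equation}\label{A}
|\cA h(v)|\le C_R\jb vM(v)\,|h|_1 .
\end{equation}

\begin{lem}\label{lem:split}
There is $\varrho<1$ such that, for all large $R$,
\[
|K_Rh|_{p,\alpha}\le\varrho\,|\nu h|_{p,\alpha},\qquad K_RW\le\varrho\,\nu W .
\]
\end{lem}

\begin{proof}
For $\eta>0$ we have
\[
\jb{v'}^\alpha\le(1+\eta)|v'-v_*|^\alpha+C_\eta\jb{v_*}^\alpha,\qquad|v-v_*|^{\alpha+1}\le(1+\eta)\nu\jb v^\alpha+C_\eta\jb{v_*}^{\alpha+1}.
\]
We apply the first line of \eqref{push} to the term $|v'-v_*|^\alpha$. For the term $\jb{v_*}^\alpha$ we use the first line if $\vartheta\le\pi/2$ and the second otherwise. This gives
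\begin{equation}\label{Kp}
|Kh|_{p,\alpha}\le(1+\eta)^2\,b(\alpha-d/p')\,|\nu h|_{p,\alpha}+C_\eta\big(|h|_{p,1}+|h|_1\big).
\end{equation}
Choose $\eta$ so that the first coefficient is smaller than $1$. If $h$ is supported in $\{|w|\ge R_0\}$, the last term is $o(1)|\nu h|_{p,\alpha}$ as $R_0\to\infty$. We fix $R_0$ large.

If $h$ is supported in $\{|w|\le R_0\}$ and $R\ge R_0$, only the regions $|v|>R$ and $|v-w|<1/R$ contribute to $K_Rh$. Both contributions are $o(1)|\nu h|_{p,\alpha}$ as $R\to\infty$: the first by \eqref{Kp} with $\alpha+1$ in place of $\alpha$, the second by \eqref{kernel} and Young's inequality. This proves the first bound.

Next, $KW=2\iint|v-v_*|W'M'_*\lesssim\jb vW\iint(M_*M_*')^{1/4}\dd\sigma\dd v_*$, which is $o(\nu W)$ as $|v|\to\infty$. On bounded sets, $K_RW\to0$ uniformly as $R\to\infty$, by \eqref{kernel}.
\end{proof}

We fix $R$ so that the lemma holds both for the pair $(p,\alpha)$ under consideration and for $(1,3)$.

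\subsection{A priori estimates}
Consider either $\partial_\tau h=\cB_\zeta h+F$ for $h(\tau,v)$, or $\partial_\tau h=\cB_{\eps D}h+F$ for $h(\tau,x,v)$. We write $\bar h=|h|$ in the first case and $\bar h=\|h\|_{H^s_x}$ in the second, and we set
\[
h^*=\sup_\tau e^{\gamma\tau}\bar h,\qquad h^\circ=\int e^{\gamma\tau}\bar h\dd\tau,\qquad|h|_{k;r}=\int\jb v^k\|\bar h(\cdot,v)\|_{L^r}\dd v .
\]

\begin{lem}\label{lem:B}
For $\gamma$ small, $r\in[1,\infty]$ and $a\in\{0,\gamma\}$,
\begin{gather}
|h^*+\nu h^\circ|_{p,\alpha}\lesssim|\bar h(0)+F^\circ|_{p,\alpha},\label{Ba}\\
|h|_{4;r}\lesssim|\bar h(0)|_4+|F|_{3;r},\label{Bb}\\
\sup_{\tau,v}\frac{e^{a\tau}\bar h}W\lesssim\sup_v\frac{\bar h(0)}W+\sup_{\tau,v}\frac{e^{a\tau}\bar F}{\nu W}.\label{Bc}
\end{gather}
\end{lem}

\begin{proof}
Duhamel's formula gives $\bar h\le e^{-\nu\tau}\bar h(0)+e^{-\nu\tau}*(K_R\bar h+\bar F)$. Hence, for each $v$,
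\begin{gather*}
\max\big(h^*,(\nu-\gamma)h^\circ\big)\le\bar h(0)+K_Rh^\circ+F^\circ,\\
(\nu-a)\|e^{a\tau}\bar h\|_{L^r}\le C\nu\bar h(0)+K_R\|e^{a\tau}\bar h\|_{L^r}+\|e^{a\tau}\bar F\|_{L^r}.
\end{gather*}
Take $\gamma$ such that $\nu-\gamma\ge\frac{1+\varrho}2\nu$. Lemma \ref{lem:split} then shows that the terms of the Duhamel series of $h$ in powers of $K_R$ decrease geometrically in each of the three norms.
\end{proof}

\section{Study in the energy space}\label{sec:energy}

In this section we use the time $\tau$, and the three moments
\[
\se(h)=\int\jb v^2h\dd v,\qquad\sq(h)=\int|v|^2v\,h\dd v,\qquad\sm(h)=\int|v|\,v\,h\dd v .
\]

\subsection{A scale invariant norm}
Let $\tilde\nu=\jb v^{-2}K^*\jb\cdot^2$ and $\cG=K-\tilde\nu$. Conservation of energy gives $\tilde\nu=\nu+O(\jb v^{-1})$. So $\cL-\cG$ is bounded on $L^1_k$ for $k\ge1$, and $\se(\cG h)=\se(\cL h)=0$.

For $k>2$, relation \eqref{povzner} and the Miyadera--Voigt theorem \cite[Section III.3]{EN} show that $\cG_\zeta$ and $\cL_\zeta$, with domain $L^1_{k+1}$, generate semigroups $G_\zeta$ and $S_\zeta$ on $L^1_k$. Moreover, a solution of
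\begin{equation}\label{lin}
\partial_\tau h=\cG_\zeta h+F\qquad\text{or}\qquad\partial_\tau h=\cL_\zeta h+F
\end{equation}
satisfies, uniformly in $\zeta$,
\begin{equation}\label{mom}
\frac{\mathrm d}{\mathrm d\tau}|h|_k+c_k|h|_{k+1}\le C_k|h|_2+|F|_k\qquad(k>2).
\end{equation}
We have $|G_\zeta h|\le G_0|h|$, and $G_0$ preserves $\se$. Hence $G_\zeta$ extends to a contraction semigroup on $L^1_2$, and $S_\zeta$ extends as a bounded perturbation of it.

For $0<\tau\le1$, put $z=\tau\jb v$, $V_\tau(v)=z^{-1/2}+z^2\ge\max(1,z)$, and
\[
\|h\|_\tau=\int|h|\jb v^2V_\tau\dd v=\tau^{-1/2}|h|_{3/2}+\tau^2|h|_4 .
\]
This norm dominates $|h|_2$ and $\tau|h|_3$.

\begin{lem}\label{lem:lyap}
There is $c_1>0$ such that the solutions of \eqref{lin} satisfy, for $0<\tau\le1$,
\begin{equation}\label{lyap}
\tau\frac{\mathrm d}{\mathrm d\tau}\|h\|_\tau+c_1\|h\|_\tau+c_1\tau\|\jb vh\|_\tau\le C|h|_2+\tau\|F\|_\tau .
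\end{equation}
If $\zeta$ is replaced by $\eps D$, the same holds for $\bar h=\|h\|_{H^s_x}$ and $\bar F$.
\end{lem}

\begin{proof}
Combine \eqref{mom} for $k=4$ with $\frac{\mathrm d}{\mathrm d\tau}|h|_{3/2}\le C|h|_{5/2}+|F|_{3/2}$. This gives
\[
\tau\frac{\mathrm d}{\mathrm d\tau}\|h\|_\tau\le\int|h|\jb v^2\Big(-\tfrac12z^{-1/2}+Cz^{1/2}+2z^2-c_4z^3+C\Big)\dd v+\tau\|F\|_\tau ,
\]
and the bracket is at most $C'-c_1(1+z)V_\tau$. The argument applies to $\bar h$, because $v\cdot\nabla_x$ is skew-adjoint on $H^s_x$ and $\overline{Kh}\le K\bar h$.
\end{proof}

\subsection{Damping and mixing}

\begin{lem}\label{lem:mix}
For $0<\tau'\le\tau\le1$ and $\zeta\in\R^d$,
\begin{align}
\|S_\zeta(\tau-\tau')h\|_\tau&\lesssim(\tau'/\tau)^{\gamma\delta^2}\|h\|_{\tau'},\label{damp}\\
\|S_0(\tau-\tau')h\|_\tau&\lesssim(\tau'/\tau)^{\gamma}\|h\|_{\tau'}\qquad\text{if }\se(h)=0.\label{mix}
\end{align}
The same estimates hold for $G_\zeta$ and $G_0$.
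\end{lem}

\begin{proof}
The operator $\cL-\cG$ is bounded for $\|\cdot\|_\tau$, uniformly in $\tau$, and $\se$ vanishes on its range. By Duhamel's formula and Gronwall's lemma, it is enough to consider $G_\zeta$.

\step{1}{A jump process}
Let $(v_\tau)$ be the Markov process which jumps from $v$ to $v'$ with intensity $2|v-v_*|\jb{v'}^2\jb v^{-2}M_*\dd v_*\dd\sigma$. Its total jump rate is $\tilde\nu(v)$. Expanding $G_\zeta(\tau)$ in powers of $K$, we see that it acts on the measure $\jb v^2h\dd v$ through the kernel
\[
P_\zeta(v,\cdot)=\mathbb E_v\Big[\exp\Big(-i\zeta\cdot\int_0^\tau v_{\tau'}\dd\tau'\Big)\one_{v_\tau\in\,\cdot}\Big].
\]
Integrating \eqref{lyap} over $[\tau,2\tau]$, we find $\varrho<1$ and $C_0\geq1$ such that, for $\tau\le1/2$ and almost every $v$,
\begin{equation}\label{drift}
\int V_{2\tau}(w)\,P_0(v,\mathrm dw)\le\varrho V_\tau(v)+C_0 .
\end{equation}
Let $\mathcal K_\tau=\{V_\tau\le4C_0/(1-\varrho)\}$. For small $\tau$, the quantity $\tau|v|$ is bounded above and below on $\mathcal K_\tau$. We claim that there are $\tau_0,\eta>0$ such that, for $\tau\le\tau_0$ and $v,v_1,v_2\in\mathcal K_\tau$,
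\begin{equation}\label{TV}
\|P_\zeta(v,\cdot)\|_{\rm TV}\le1-\eta\delta^2,\qquad\|P_0(v_1,\cdot)-P_0(v_2,\cdot)\|_{\rm TV}\le2-\eta .
\end{equation}

\step{2}{Proof of the first bound}
Consider the paths with exactly one jump in $[0,\tau]$, whose parameters satisfy
\[
|v_*|\le1,\qquad\vartheta\le\pi/2,\qquad|(v-v')\cdot\zeta|\ge c|v||\zeta| .
\]
Since $2(v-v')=v-v_*-|v-v_*|\sigma$, the last condition only removes a thin slab of values of $\sigma$ when $c$ is small. Also $|v'|\ge|v|/2$. Hence these jumps have total intensity $\gtrsim1/\tau$. For each of them, the integral over the jump time has modulus
\[
\Big|\int_0^\tau\phi(\tau')e^{-i\tau'(v-v')\cdot\zeta}\dd\tau'\Big|,\qquad\phi(\tau')=e^{-\tau'\tilde\nu(v)-(\tau-\tau')\tilde\nu(v')}\ge c'>0 .
\]
Write $\phi=(\phi-c')+c'$ and note that $\tau|(v-v')\cdot\zeta|\gtrsim|\zeta|$. The modulus is then at most $\int_0^\tau\phi-c''\tau\delta^2$. We bound the contribution of all other paths by their probability, and obtain the first inequality in \eqref{TV}.

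\step{3}{Proof of the second bound}
Suppose it fails. Then there are $\tau\to0$ and $v_1,v_2\in\mathcal K_\tau$ such that the distance tends to $2$ and $\tau v_i\to y_i\ne0$. Consider the paths with exactly two jumps, with $|v_*|\le1$ at both. The rescaled final velocity $\tau v''$ is a function of the two parameters $(\sigma_1,\sigma_2)$. Uniformly in the two values of $v_*$, it converges to the function $y$ given by
\[
y'=\tfrac12(y_i+|y_i|\sigma_1),\qquad y=\tfrac12(y'+|y'|\sigma_2),
\]
and the convergence holds in $\cC^1$ locally on $\{y'\ne0\}$.

The point $y'$ ranges over the sphere with diameter $[0,y_i]$. A point $y\ne0$ is reached from $y'$ exactly when $y'$ lies in the hyperplane $\{y':y\cdot(y'-y)=0\}$. This hyperplane cuts the sphere transversally if $\big||y|-\frac12y_i\cdot y/|y|\big|<\frac12|y_i|$. This condition holds for both $i=1,2$ if $y\neq0$ is small and has a fixed direction not parallel to $y_1$ or $y_2$. For such a $y$, each of the two limiting maps is a submersion at some preimage of $y$.

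Near these preimages, all rescaled velocities stay in a compact subset of $\R^d\setminus\{0\}$. So the probability of the corresponding paths has a density bounded below with respect to $\dd\sigma_1\dd\sigma_2$. By the implicit function theorem, the two laws of $\tau v_\tau$ dominate a fixed multiple of the Lebesgue measure on a fixed ball around $y$. This is a contradiction.

\step{4}{Conclusion}
Let $\lambda=\eta\delta^2/(4C_0)$. By \eqref{drift} and \eqref{TV},
\[
\int(1+\lambda V_{2\tau})\dd|P_\zeta(v,\cdot)|\le
\begin{cases}1-\frac34\eta\delta^2+\varrho\lambda V_\tau(v)&\text{if }v\in\mathcal K_\tau,\\[2pt]
1+\frac{1+\varrho}2\lambda V_\tau(v)&\text{otherwise.}\end{cases}
\]
As $V_\tau\ge1$, both expressions are at most $(1-c\delta^2)(1+\lambda V_\tau(v))$. We iterate over dyadic intervals. On the boundedly many intervals beyond $\tau_0$, and on the last incomplete one, we use the contraction in $L^1_2$. This gives $|G_\zeta(\tau-\tau')h|_2\lesssim(\tau'/\tau)^{\gamma\delta^2}\|h\|_{\tau'}$. Inserting this in \eqref{lyap}, with $\gamma<c_1$, we get \eqref{damp}.

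For \eqref{mix} we follow \cite{HM}. Let $\lambda=\eta/(4C_0)$ and $\Upsilon=V_\tau(v_1)+V_\tau(v_2)$. Then
\[
\int(1+\lambda V_{2\tau})\dd|P_0(v_1,\cdot)-P_0(v_2,\cdot)|\le
\begin{cases}2-\frac\eta2+\varrho\lambda\Upsilon&\text{if }v_1,v_2\in\mathcal K_\tau,\\[2pt]
2+\frac{1+\varrho}2\lambda\Upsilon&\text{otherwise,}\end{cases}
\]
which is at most $(1-c)(2+\lambda\Upsilon)$. If $h$ is real and $\se(h)=0$, the positive and negative parts of $\jb v^2h\dd v$ have the same mass. Integrating in $v_1$ and $v_2$ against them, we see that $\int|h|\jb v^2(1+\lambda V_\tau)\dd v$ decreases by the factor $1-c$ between $\tau$ and $2\tau$. Iteration, completed by \eqref{damp} with $\zeta=0$, gives \eqref{mix}.
\end{proof}

For later use, fix $\psi_\tau\ge0$ supported in $\{1\le\tau\jb v\le2\}$ with $\se(\psi_\tau)=1$. Then $\|\psi_\tau\|_\tau\lesssim1$. By \eqref{mix}, there is $\Lambda\ge2$ such that, for $\Lambda\tau\le1$,
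\begin{equation}\label{rank1}
\big\|S_0(\Lambda\tau-\tau)\big(h-\se(h)\psi_\tau\big)\big\|_{\Lambda\tau}\le\tfrac18\|h\|_\tau ,
\end{equation}
and the same holds for $G_0$. We decrease $\gamma$ so that $\Lambda^\gamma\le2$.

\subsection{Sources without energy}

\begin{lem}\label{lem:m}
With $c_0=1-b(3)>0$,
\[
\Big|\sm(Q(f,g))+\frac{c_0}2\big(\rho_g\,\sq(f)+\rho_f\,\sq(g)\big)\Big|\lesssim|f|_2|g|_2 .
\]
In particular, $\sm(\cL h)=-c_0\sq(h)+O(|h|_2)$.
\end{lem}

\begin{proof}
Let $\varphi(v)=|v|v$. The function
\[
|v-v_*|\int(\varphi'+\varphi'_*-\varphi-\varphi_*)\dd\sigma+c_0\big(|v|^2v+|v_*|^2v_*\big)
\]
is symmetric, locally Lipschitz and homogeneous of degree $3$ in $(v,v_*)$. For $v_*=0$ we have $|v'|=\cos(\vartheta/2)|v|$ and $v'\cdot v=\cos^2(\vartheta/2)|v|^2$, so the function vanishes by rotational symmetry. It is therefore $O\big(|v||v_*|(|v|+|v_*|)\big)$.
\end{proof}

The next lemma measures how much of a source with no energy reaches the slow mode.

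\begin{lem}\label{lem:source}
Let $\se(F)=0$ and $0<\tau'\le\tau\le1$. Then
\[
\|S_\zeta(\tau-\tau')F\|_\tau\lesssim\Big(\frac{\tau'}\tau\Big)^{\gamma}\|F\|_{\tau'}+\Big(\frac{\tau'}\tau\Big)^{\gamma\delta^2}\mathsf R,
\qquad\mathsf R=\big(\delta^2+\delta\,\tau'^{\,\gamma}\big)\|F\|_{\tau'}+\one_{\delta<1}\,\delta\,|\sm(F)| .
\]
\end{lem}

\begin{proof}
By \eqref{damp} and \eqref{mix}, we may assume that $\delta=|\zeta|$ is small and positive. Let $h(\tau)=S_\zeta(\tau-\tau')F$ and $\tau_n=\Lambda^n\tau'$. As long as $\tau_n\le1$, set
\[
x_n=\|h(\tau_n)\|_{\tau_n},\qquad y_n=\max_{j\le n}|\tilde\se(h(\tau_j))|,\qquad\text{where }\ \tilde\se=\se-\frac i{c_0}\zeta\cdot\sm .
\]
On $[\tau_n,\tau_{n+1}]$, estimate \eqref{lyap} bounds both $\sup\|h\|_\tau$ and $\int\|\jb vh\|_\tau\dd\tau$ by $Cx_n$. We treat $-iv\cdot\zeta\,h$ as a source for $S_0$ and apply \eqref{rank1}. Since $|\se(h(\tau_n))|\le y_n+C\delta x_n$, this yields
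\[
x_{n+1}\le\big(\tfrac18+C\delta\big)x_n+Cy_n\le\tfrac14x_n+Cy_n,\qquad\text{hence}\qquad x_n\le4^{-n}x_0+Cy_n .
\]
Next, Lemma \ref{lem:m} gives
\[
\partial_\tau\se(h)=-i\zeta\cdot\sq(h)+O(\delta|h|_2),\qquad\partial_\tau\sm(h)=-c_0\sq(h)+O(|h|_2+\delta|h|_3).
\]
The flux $\sq$ cancels in $\partial_\tau\tilde\se(h)$, which is thus $O(\delta|h|_2+\delta^2|h|_3)$. Therefore
\[
y_{n+1}\le y_n+C(\delta^2+\delta\tau_n)\big(4^{-n}x_0+y_n\big),\qquad y_0\lesssim\delta|\sm(F)| .
\]
Let $n_1=\lceil\delta^{-2}\rceil$. The sum of $\delta^2+\delta\tau_n$ over $n\le n_1$ is bounded, and $\tau_n\le\tau_n^\gamma\le2^n\tau'^{\,\gamma}$. The discrete Gronwall lemma gives $y_n\lesssim\mathsf R$, and so $x_n\lesssim4^{-n}x_0+\mathsf R$, for $n\le n_1$. In this range $(\tau'/\tau_n)^{\gamma\delta^2}\gtrsim1$, so the claim holds at the times $\tau_n$. It holds between them by \eqref{damp}.

Finally $4^{-n_1}\lesssim\delta^2$, so $x_{n_1}\lesssim\mathsf R$. For $\tau\geq\tau_{n_1}$ we apply \eqref{damp} from the time $\tau_{n_1}$.
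\end{proof}

\subsection{A priori estimates}

\begin{notation}
Let $I_n=[2^{-n-1},2^{-n}]$ for $n\ge0$. For functions of $(\tau,v)\in[0,1]\times\R^d$ we set
\begin{gather*}
A(h)=\sup_\tau\big(|h|_2+\tau^2|h|_4\big),\qquad N_n(h)=\int_{I_n}\|\jb vh\|_\tau\dd\tau,\qquad J_n(h)=\int_{I_n}|\sq(h)|\dd\tau,\\
\Sigma_n(F)=\int_{I_n}\|F\|_\tau\dd\tau,\qquad\mathsf M_n(F)=\int_{I_n}|\sm(F)|\dd\tau .
\end{gather*}
Note that $J_n\le N_n$ and $\mathsf M_n\le\Sigma_n$. Sequences are measured in two norms:
\[
\begin{aligned}
&\|a\|_\flat=\eps^{1/2}\|a\|_{\ell^4},&&\|a\|_\sharp=\|a\|_{\ell^4}&&\text{if }\Omega=\R^d,\\
&\|a\|_\flat=\|a\|_{\ell^\infty},&&\|a\|_\sharp=\inf_{a=a'+a''}\big(\|a'\|_{\ell^4}+\eps^{-1/2}\|a''\|_{\ell^\infty}\big)&&\text{if }\Omega=\T^d .
\end{aligned}
\]
Finally,
\[
[h]_\xi=A(h)+\chi(\xi)\|N(h)\|_\flat+\jb\xi^{-1/2}\|J(h)\|_\sharp .
\]
\end{notation}

\begin{lem}\label{lem:apriori}
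Let $\zeta=\eps\xi$, and let $\se(F(\tau))=0$ for all $\tau$. Then
\begin{align}
[S_\zeta(\cdot)h_0]_\xi&\lesssim|h_0|_2,\label{free}\\
[\eps S_\zeta*F]_\xi&\lesssim\eps^{1/2}\Big(\|\Sigma(F)\|_\flat+\one_{\xi\ne0}|\xi|^{-1/2}\|\mathsf M(F)\|_\sharp\Big).\label{forced}
\end{align}
If in addition $\Sigma_n(F)\to0$, then both functions belong to $\cC([0,1];L^1_2)$ and satisfy $N_n\to0$.
\end{lem}

\begin{proof}
\step{1}{Estimates on sequences}
Put $\|a\|_*=\|a\|_{\ell^\infty}+\chi\|a\|_\flat$ and $(E_\delta a)_n=\sum_{m\ge n}2^{-\gamma\delta^2(m-n)}a_m$. The norms $\|a\|_*$ and $\|a\|_\sharp$ are $\lesssim\eps^{-1/2}\|a\|_\flat$, and all three norms are $\lesssim\|a\|_{\ell^1}$. The operators $E_1$ and $\delta^2E_\delta$ are uniformly bounded for each of them. The kernel of $E_\delta$ has $\ell^r$ norm $\lesssim\delta^{-2/r}$, and $\chi^2\eps\le\delta$ if $\xi\neq0$. So Young's inequality gives
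\begin{equation}\label{seq}
\|E_\delta a\|_*\lesssim\|a\|_{\ell^1},\qquad\text{and}\qquad\eps\delta\|E_\delta a\|_*\lesssim\eps^{1/2}|\xi|^{-1/2}\|a\|_\sharp\quad\text{if }0<\delta<1 .
\end{equation}
Indeed, in the second bound $\delta=\eps|\xi|$. The constant obtained from $\ell^4$ to $\ell^\infty$ is $\eps\delta^{-1/2}$. On $\R^d$, the one from $\ell^4$ to $\chi\|\cdot\|_\flat$ is $\chi\eps^{3/2}\delta^{-1}$. On $\T^d$, the one from $\eps^{-1/2}\|\cdot\|_{\ell^\infty}$ to $\ell^\infty$ is $\eps^{3/2}\delta^{-1}$. All three are at most $\eps^{1/2}|\xi|^{-1/2}$.

\step{2}{Reduction to a uniform bound}
Let $h=S_\zeta*F$ for an arbitrary source, and suppose that $H_n=\sup_{I_n}\|h\|_\tau$ is bounded. Then $A(h)\lesssim\|H\|_{\ell^\infty}$, and \eqref{lyap} gives $N(h)\lesssim H+\Sigma(F)$.

The flux only involves the part of $h$ which is odd in $v$, and $\tau|\sq(h)|\le\|h_{\rm odd}\|_\tau$. The semigroup $S_0$ preserves parity, and $\se$ vanishes on odd functions. We write Duhamel's formula for $S_0$, with source $F-iv\cdot\zeta\,h$, from an initial time which we let tend to zero. By \eqref{mix},
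\[
\|h_{\rm odd}(\tau)\|_\tau\lesssim\int_0^\tau(\tau'/\tau)^\gamma\big(\|F\|_{\tau'}+|\zeta|\,\|\jb vh\|_{\tau'}\big)\dd\tau' .
\]
Using $J\le N$ when $|\zeta|\geq1$, we get $J(h)\lesssim E_1(\Sigma(F)+\delta N(h))$ in all cases. Since $\eps^{-1/2}\delta\jb\xi^{-1/2}\le\chi$, we conclude that
\begin{equation}\label{reduc}
[h]_\xi\lesssim\|H\|_*+\|\Sigma(F)\|_\flat+\|\Sigma(F)\|_\sharp .
\end{equation}

\step{3}{Proof of \eqref{free}}
We separate the particles which have not yet collided:
\begin{equation}\label{uncoll}
S_\zeta(\tau)h_0=h^{\rm u}+S_\zeta*F_0,\qquad h^{\rm u}=e^{-\tau(\nu+iv\cdot\zeta)}h_0,\qquad F_0=(\cL+\nu)h^{\rm u}.
\end{equation}
We have $A(h^{\rm u})\lesssim|h_0|_2$ and $\|F_0\|_\tau\lesssim\|\jb vh^{\rm u}\|_\tau$. Moreover
\[
\|N(h^{\rm u})\|_{\ell^1}\le|h_0|_2\int_0^\infty(z^{-1/2}+z^2)e^{-cz}\dd z\lesssim|h_0|_2 .
\]
For $S_\zeta*F_0$, estimate \eqref{damp} gives $H\lesssim E_\delta N(h^{\rm u})$. We conclude by \eqref{seq} and \eqref{reduc}.

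\step{4}{Proof of \eqref{forced}}
For $h=S_\zeta*F$, Lemma \ref{lem:source} gives
\[
H\lesssim(E_1+\delta^2E_\delta)\Sigma(F)+E_\delta\big(2^{-\gamma n}\Sigma_n(F)\big)_n+\one_{\delta<1}\,\delta E_\delta\mathsf M(F).
\]
By Step 1, the first two terms have norm $\|\cdot\|_*$ at most $C\eps^{-1/2}\|\Sigma(F)\|_\flat$. The last one is handled by \eqref{seq}, and \eqref{forced} follows from \eqref{reduc}.

Under the last assumption of the lemma, the bounds on $H$ in Steps 3 and 4 tend to zero as $n\to\infty$. This gives $N_n\to0$ and the continuity at $\tau=0$. Continuity for $\tau>0$ is clear.
\end{proof}

\subsection{The first mean free time}

\begin{prop}\label{prop:layer}
There is $c>0$ with the following property. If $\eps^{1/2}\|f_0\|_{X_2}\le c$, then \eqref{Bkin} has a solution $f=\Phi(f_0)\in\cC([0,1];X_2)$ with datum $f_0$, and $\Phi$ is Lipschitz. For $0\le\tau\le1$, the function $f^{\rm lin}=S_{\eps D}(\tau)f_0$ satisfies
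\begin{equation}\label{layer}
\begin{gathered}
\|f^{\rm lin}\|_{X_2}+\tau^2\|f^{\rm lin}\|_{X_4}\lesssim\|f_0\|_{X_2},\\
\|f-f^{\rm lin}\|_{X_2}+\tau^2\|f-f^{\rm lin}\|_{X_4}\lesssim\eps^{1/2}\|f_0\|_{X_2}^2 .
\end{gathered}
\end{equation}
If $\eps^{1/2}\|f_0\|_{\cE^{1,2}}\le c$, then \eqref{layer} also holds with $\cE^{1,2},\cE^{1,4}$ in place of $X_2,X_4$.
\end{prop}

\begin{proof}
\step{1}{Fixed point}
Let $Y$ be the Banach space of those $f$ such that $\widehat f(\xi)\in\cC([0,1];L^1_2)$ and $N_n(\widehat f(\xi))\to0$ for almost every $\xi$, with norm $\|f\|_Y=\|[\widehat f(\xi)]_\xi\|_{(s)}$. It embeds in $\cC([0,1];X_2)$. Let $f,g\in Y$ and $F=\widehat{Q(f,g)}$, so that $\se(F)=0$. Lemmas \ref{lem:Q} and \ref{lem:m} give, as functions of $\xi$,
\begin{align*}
\Sigma_n(F)&\lesssim N_n(\widehat f)\star A(\widehat g)+A(\widehat f)\star N_n(\widehat g),\\
\mathsf M_n(F)&\lesssim J_n(\widehat f)\star A(\widehat g)+A(\widehat f)\star J_n(\widehat g)+2^{-n}A(\widehat f)\star A(\widehat g).
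\end{align*}
In particular $\Sigma_n(F)\to0$, by dominated convergence. We take the norms $\|\cdot\|_\flat$ and $\|\cdot\|_\sharp$ by Minkowski's inequality. Then \eqref{forced} and the product laws of Lemma \ref{lem:prod} yield
\begin{equation}\label{bilY}
\|\eps S_{\eps D}*Q(f,g)\|_Y\lesssim\eps^{1/2}\|f\|_Y\|g\|_Y .
\end{equation}
By \eqref{free}, $\|f^{\rm lin}\|_Y\lesssim\|f_0\|_{X_2}$. Picard iteration on $f=f^{\rm lin}+\eps S_{\eps D}*Q(f,f)$ proves the first part.

\step{2}{The norm of $\cE^{1,2}$}
Write $\bar h=\|h\|_{H^s_x}$. We claim that if $F$ vanishes near $\tau=0$, then $h=S_{\eps D}*F$ satisfies
\begin{equation}\label{strong}
\sup_\tau\|\bar h\|_\tau+\|N(\bar h)\|_{\ell^\infty}\lesssim\sup_\tau\|h\|_{X_2}+\|\Sigma(\bar F)\|_{\ell^\infty}.
\end{equation}
Let $G=G_0(\Lambda\tau-\tau)$. By \eqref{rank1}, $Gg=\se(g)G\psi_\tau+G'g$, where $G'$ has norm at most $1/8$ from $\|\cdot\|_\tau$ to $\|\cdot\|_{\Lambda\tau}$. These are $L^1$ norms, so the operator $|G'|$, whose kernel is the total variation of that of $G'$, has the same norm. For every $\zeta$,
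\[
|G_\zeta(\Lambda\tau-\tau)g|\le G|g|\le|g|_2\,G\psi_\tau+|G'||g| .
\]
We apply this to $g=\widehat h(\tau,\xi)$, and take first the norm $\|\cdot\|_{(s)}$ and then the norm $\|\cdot\|_{\Lambda\tau}$. Treating $(\cL-\cG)h+F$ as a source, and using Lemma \ref{lem:lyap} on $[\tau,\Lambda\tau]$, we find
\[
\|\bar h(\Lambda\tau)\|_{\Lambda\tau}\le\big(\tfrac18+C\tau\big)\|\bar h(\tau)\|_\tau+C\|h(\tau)\|_{X_2}+C\|\Sigma(\bar F)\|_{\ell^\infty}.
\]
Iteration bounds $\|\bar h\|_\tau$ for small $\tau$. Lemma \ref{lem:lyap} bounds it for the remaining times, and also bounds $N(\bar h)$. This proves \eqref{strong}.

We apply \eqref{strong} to the source $F_0$ of \eqref{uncoll} and to $\eps Q(f,g)$, both cut off for $\tau<2^{-m}$. The estimates in $X_2$ proved above are uniform in $m$, so we can let $m\to\infty$ by Fatou's lemma. Since $H^s_x$ is an algebra, Lemma \ref{lem:Q} bounds $\Sigma_n(\overline{Q(f,g)})$ by $C\big(N_n(\bar f)A(\bar g)+A(\bar f)N_n(\bar g)\big)$. Hence \eqref{bilY} holds for the norm $\|f\|_Y+A(\bar f)+\|N(\bar f)\|_{\ell^\infty}$, and this norm of $f^{\rm lin}$ is $\lesssim\|f_0\|_{\cE^{1,2}}$. The same iteration concludes the proof.
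\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:uniq}
Let $k\in(3,4]$. Consider two solutions of \eqref{Bkin} in $\cC([0,\tau_1);X_2)\cap L^1_{\rm loc}((0,\tau_1);X_k)$ with the same datum. If $\eps^{1/2}\sup_\tau\|f\|_{X_2}$ is small enough, depending on $k$, for one of them, then they coincide.
\end{prop}

\begin{proof}
For an interval $I=[\tau_0,\tau_0+|I|]$ with $|I|\le1$, set
\[
a_I(f)=\Big\|\sup_I|\widehat f|_2\Big\|_{(s)},\qquad b_I(f)=\Big\|\int_I|\widehat f|_k\dd\tau\Big\|_{(s)}.
\]
By \eqref{mom}, $\int_0^1|S_\zeta(\tau)h|_k\dd\tau\lesssim|h|_{k-1}$. So if $\partial_\tau h=\cL_{\eps D}h+\eps Q(f,g)$, Duhamel's formula and Lemma \ref{lem:Q} give
\begin{equation}\label{ab}
\begin{gathered}
a_I(h)\lesssim\|h(\tau_0)\|_{X_2}+\eps\mathsf Q,\qquad b_I(h)\lesssim\|h(\tau_0)\|_{X_{k-1}}+\eps\mathsf Q,\\
\text{where }\ \mathsf Q=a_I(f)b_I(g)+b_I(f)a_I(g).
\end{gathered}
\end{equation}
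Call a solution \emph{regular} on $I$ if $a_I+b_I<\infty$. Duhamel's formula is valid as soon as $b_I(h)<\infty$, because $\widehat h(\xi)$ then takes values in the domain of $\cL_\zeta$ on $L^1_{k-1}$. A solution in $\cC(I;X_2)\cap L^1(I;X_k)$ is regular, since its source belongs to $L^1(I;X_2)$.

\step{1}{Regular solutions}
If $f$ is regular, then as $|I|\to0$ we have $b_I(f)\to0$ and $a_I(f)\le C\|f(\tau_0)\|_{X_2}+o(1)$. Let two regular solutions agree at $\tau_0$, with $\eps\|f(\tau_0)\|_{X_2}$ small. By \eqref{ab}, their difference $h$ satisfies $a_I(h)+b_I(h)\le\frac12(a_I(h)+b_I(h))$ for short $I$, so it vanishes there. By continuity, they agree for as long as one of them remains small.

\step{2}{Persistence}
If $f_0\in X_{k-1}$ and $\eps^{1/2}\|f_0\|_{X_2}$ is small, then $\Phi(f_0)$ is regular on $I=[0,1]$. Indeed, its Picard iterates $f_n$ satisfy $a_I(f_n)\lesssim\|f_0\|_{X_2}$. Hence $b_I(f_{n+1})\le C\|f_0\|_{X_{k-1}}+\frac12b_I(f_n)$ by \eqref{ab}, and we conclude by Fatou's lemma.

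\step{3}{Conclusion}
Let $f$ be either solution. There are arbitrarily small $\tau_0>0$ with $f(\tau_0)\in X_k$. By Steps 1 and 2, $f(\tau_0+\cdot)=\Phi(f(\tau_0))$ wherever both are defined. Letting $\tau_0\to0$ and using the continuity of $\Phi$, we get $f=\Phi(f(0))$ near $\tau=0$. Step 1 takes care of later times.
\end{proof}

\section{Bounds and asymptotics of the semigroup}\label{sec:semi}

In this section, on the torus, all initial data are assumed to have a mean-free macroscopic part. This property is preserved by the equation.

\subsection{Spectral properties on the Gaussian space}\label{sec:EP}
We use the theorem of Ellis and Pinsky \cite{EP} in the following form; see also \cite{Ger1,GL}. All operator norms are taken in $H$. There is $r_0>0$ such that, for $0<|\zeta|\le r_0$, the operator $\cL_\zeta$ has four eigenvalues $\lambda_\iota(\zeta)$, with mutually annihilating finite rank projectors $P_\iota(\zeta)$ which commute with $\cL_\zeta$, and
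\begin{gather*}
\cL_\zeta P_\iota=\lambda_\iota P_\iota,\qquad\lambda_\iota(\zeta)=-i\bc j_\iota|\zeta|-\kappa_\iota|\zeta|^2+O(|\zeta|^3),\qquad P_\iota(\zeta)=P^0_\iota+O(|\zeta|),\\
(j_\iota,\kappa_\iota,P^0_\iota)=(0,\mu,\Pi_{\rm inc}),\quad(0,\kappa,\Pi_{\rm Bou}),\quad(\pm1,\kappa_\ac,\Pi_{\pm1}).
\end{gather*}
Here $\mu,\kappa,\kappa_\ac>0$ and $\operatorname{Re}\lambda_\iota\le-\gamma|\zeta|^2$. Set $P=\sum_\iota P_\iota$ in this range, $P(0)=\Pi$, and $P(\zeta)=0$ for $|\zeta|>r_0$. Then $\|S_\zeta(\tau)(\Id-P(\zeta))\|\lesssim e^{-\gamma\tau}$ for all $\zeta$. Consequently
\begin{equation}\label{EP}
\|S_\zeta(\tau)\|\lesssim e^{-\gamma\delta^2\tau},\qquad\|S_\zeta(\tau)(\Id-\Pi)\|\lesssim e^{-\gamma\tau}+\delta e^{-\gamma\delta^2\tau}.
\end{equation}

\subsection{Bounds on the polynomial spaces}

\begin{lem}\label{lem:enlarge}
We have $|S_\zeta(\tau)h_0|_2\lesssim e^{-\gamma\delta^2\tau}|h_0|_3$. If $\Pi h_0=0$, then
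\[
|S_\zeta(\tau)h_0|_2\lesssim\big(e^{-\gamma\tau}+\delta e^{-\gamma\delta^2\tau}\big)|h_0|_3 .
\]
\end{lem}

\begin{proof}
Write $S_\zeta h_0=h_1+h_2$, with $h_1=e^{\tau\cB_\zeta}h_0$ and $h_2=S_\zeta*\cA h_1$. By \eqref{Ba}, $|h_1|_3\lesssim e^{-\gamma\tau}|h_0|_3$. So \eqref{A} and \eqref{EP} give the first bound, and also the second one if $|\zeta|\ge1$. Otherwise, $h_3=h_2+\Pi h_1$ vanishes initially and solves
\[
\partial_\tau h_3=\cL_\zeta h_3+(\Id-\Pi)\cA h_1+i\big(v\cdot\zeta\,\Pi h_1-\Pi(v\cdot\zeta\,h_1)\big).
\]
In $H$, the first source is microscopic and $O(|h_1|_3)$, and the second is $O(\delta|h_1|_3)$. We conclude by \eqref{EP}.
\end{proof}

In the rest of this section, the norms $|\cdot|_{k;r}$ are taken in the variable $t\in[0,T)$. We set
\[
\|f\|_{Z^\infty}=\big\||\widehat f|_{4;\infty}\big\|_{(s)},\qquad\|f\|_{Z^4}=\big\|\chi|\widehat f|_{4;4}\big\|_{(s)},\qquad\|f\|_Z=\|f\|_{Z^\infty}+\|f\|_{Z^4}.
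\]

\begin{lem}\label{lem:Z}
We have $\|U^\eps f_0\|_Z\lesssim\|f_0\|_{X_4}$ and $\|U^\eps f_{0,\bot}\|_{Z^4}\lesssim\eps^{1/2}\|f_0\|_{X_4}$. Moreover
\[
\|\Psi^\eps(f,g)\|_Z\lesssim\|f\|_{Z^4}\|g\|_{Z^4}+\eps\|f\|_Z\|g\|_Z .
\]
\end{lem}

\begin{proof}
Fix $\xi$ and $r\in\{4,\infty\}$, and let $h$ solve $\eps^2\partial_th=\cL_\zeta h+\eps F$. Estimate \eqref{Bb}, with the source $\cA h+\eps F$, gives
\begin{equation}\label{lift}
|h|_{4;r}\lesssim\eps^{2/r}|h(0)|_4+\eps|F|_{3;r}+\big\||h|_2\big\|_{L^r_t}.
\end{equation}
The bounds on $U^\eps$ follow from Lemma \ref{lem:enlarge}, because $\|e^{-\gamma\delta^2t/\eps^2}\|_{L^4_t}\lesssim(\eps/\delta)^{1/2}\le1/\chi$ for $\xi\neq0$. If $h(0)=0$ and $\Pi F=0$, the same lemma gives
\[
|h|_2\lesssim\big(\eps^{-1}e^{-\gamma t/\eps^2}+|\xi|e^{-\gamma|\xi|^2t}\big)*|F|_3 .
\]
By the inequalities of Young and Minkowski,
\begin{equation}\label{dom}
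|h|_{4;r}\lesssim\eps|F|_{3;r}+\one_{\xi\ne0}|\xi|^{-2/r}|F|_{3;2}.
\end{equation}
For $F=\widehat{Q(f,g)}$, Lemma \ref{lem:Q} yields $|F|_{3;r}\lesssim|\widehat f|_{4;r}\star|\widehat g|_{4;\infty}$ and $|F|_{3;2}\lesssim|\widehat f|_{4;4}\star|\widehat g|_{4;4}$. Since $\chi|\xi|^{-1/2}\le1$ for $\xi\ne0$, Lemma \ref{lem:prod} concludes the proof.
\end{proof}

\subsection{The averaged system}\label{sec:av}
Let $g,g'$ be macroscopic functions of $v$. For small $\eta$, the function $Me^{\eta g/M}$ is a Maxwellian, hence an equilibrium of $Q$. Expanding to second order in $\eta$ and polarizing gives the identity of \cite{BGL}:
\begin{equation}\label{BGL}
Q(g,g')=-\cL\phi,\qquad\phi=(\Id-\Pi)\frac{gg'}{2M}.
\end{equation}
We set $\cN_\xi(g,g')=-i\Pi(v\cdot\xi\,\phi)$. Computing Gaussian moments, we find
\begin{equation}\label{N}
\cN_\xi(g,g')=-i\Big(0,\ \frac{(\xi\cdot u)u'+(\xi\cdot u')u}2-\frac{u\cdot u'}d\,\xi,\ \frac{d+2}{2d}\,\xi\cdot(\theta'u+\theta u')\Big).
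\end{equation}
The averaged system is the following equation for a macroscopic function $g=g_0+g_1+g_{-1}$, where $g_j=\Pi_j(D)g$ and $\xi_2=\xi-\xi_1$:
\begin{equation}\label{av}
\Big(\partial_t+|\xi|^2\sum_\iota\kappa_\iota P_\iota^0\Big)\widehat g_j(\xi)=\sum_{j_1,j_2}\int_{j|\xi|=j_1|\xi_1|+j_2|\xi_2|}\Pi_j(\xi)\,\cN_\xi\big(\widehat g_{j_1}(\xi_1),\widehat g_{j_2}(\xi_2)\big)\dd\xi_1 .
\end{equation}

\begin{lem}\label{lem:av}
If $T$ is a regular time, then \eqref{av} has a solution $g\in Z$ with $g(0)=\Pi f_\ini$ and $g_0=f^0$. Its acoustic part $w=g_1+g_{-1}$ vanishes if $f_{\ini,\IP}=0$.
\end{lem}

\begin{proof}
\step{1}{The incompressible part}
By \eqref{N}, the term $j=j_1=j_2=0$ gives exactly \eqref{INSF}. On $\R^d$, all other resonant sets are negligible, so we can take $g_0=f^0$ and $w=e^{\kappa_\ac t\Delta}f_{\ini,\IP}$.

On $\T^d$ all frequencies involved are nonzero. The only other resonance with $j=0$ is then $j_1=-j_2\ne0$ with $|\xi_1|=|\xi_2|$. In this case $\xi\cdot\xi_1=\xi\cdot\xi_2$. Inserting $\br(j_1\xi_1/|\xi_1|)$ and $\br(j_2\xi_2/|\xi_2|)$ in \eqref{N}, we find a velocity parallel to $\xi$ and a zero temperature. So $\Pi_0$ annihilates this term, and again we can take $g_0=f^0$.

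\step{2}{The acoustic part on the torus}
The equation for $w$ is a heat equation with a nonlinearity of first order. It is locally well posed in $H^s$, so we only need a priori bounds. The pair $j_1=j_2=0$ is not resonant with $j\ne0$. The terms which contain $g_0$ once are bounded by $C|\xi|\,|\widehat g_0|\star|\widehat w|$.

If $j,j_1,j_2$ are all nonzero, the resonance is a case of equality in the triangle inequality, so the three frequencies are collinear. With $\omega=j\xi/|\xi|$ and $\omega_i=j_i\xi_i/|\xi_i|=\pm\omega$, it reads $\omega\cdot\xi=\omega_1\cdot\xi_1+\omega_2\cdot\xi_2$, which forces $\omega_1=\omega_2=\omega$. Now $w$ has an orthogonal decomposition $w=\sum_\omega w_\omega\br(\omega)$, where each $w_\omega(x)$ is real and has its frequencies on the line $\R\omega$. The terms quadratic in $w$ are therefore
\[
\mathbf b\sum_\omega(\omega\cdot\nabla)(w_\omega^2)\,\br(\omega)
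\]
for a real constant $\mathbf b$. This is orthogonal to $w$ in $L^2$. On a line of the lattice we have $\|\widehat w_\omega\|_{\ell^1}\lesssim\|\nabla w_\omega\|_{L^2}$, so that $\sum_\omega\|w_\omega^2\|_{H^s}^2\lesssim\|\nabla w\|_{L^2}^2\|w\|_{H^s}^2$. We obtain
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\|w\|_{L^2}^2+\kappa_\ac\|\nabla w\|_{L^2}^2&\lesssim\|g_0\|_{H^s}^2\|w\|_{L^2}^2,\\
\frac{\mathrm d}{\mathrm dt}\|w\|_{H^s}^2+\kappa_\ac\|\nabla w\|_{H^s}^2&\lesssim\big(\|g_0\|_{H^s}^2+\|\nabla w\|_{L^2}^2\big)\|w\|_{H^s}^2 .
\end{align*}
By Poincar\'e's inequality, $g_0\in L^2([0,T);H^s)$. Two applications of Gronwall's lemma show that $w$ exists on $[0,T)$ and satisfies \eqref{regT}.

\step{3}{The norm of $Z$}
In both domains, Duhamel's formula gives
\[
\|\widehat g(\xi)\|_{L^\infty_t}+\chi\|\widehat g(\xi)\|_{L^4_t}\lesssim|\widehat g(0,\xi)|+\big\||\widehat g|\star|\widehat g|(\xi)\big\|_{L^2_t}.
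\]
At each time, Lemma \ref{lem:prod} gives $\||\widehat g|\star|\widehat g|\|_{(s)}\lesssim\|\chi\widehat g\|_{(s)}^2\lesssim\|g\|_{H^s}\|\nabla g\|_{H^s}$, which is square integrable. Hence $g\in Z$.
\end{proof}

We define
\begin{equation}\label{app}
u^\eps_\ac(t)=\sum_{j=\pm1}e^{-i\bc j|D|t/\eps}g_j(t),\qquad f^\eps_\app=f^0+u^\eps_\ac .
\end{equation}
The Riemann--Lebesgue lemma shows that $u^\eps_\ac$ tends to zero weakly-$*$. From $g\in Z$ and \eqref{av} we also get, for every $\beta$,
\begin{equation}\label{tight}
\lim_{N\to\infty}\ \sup_{\eps,t}\|\one_{|D|>N}f^\eps_\app\|_{E^\beta}=0,\qquad\sup_t\|\one_{|D|\le N}\,\partial_tf^\eps_\app\|_{E^\beta}\le C_N/\eps .
\end{equation}
For the same reason, $g$ is uniformly continuous in time with values in $H^s$.

\begin{lem}\label{lem:cons}
As $\eps\to0$, $\|U^\eps\Pi f_\ini+\Psi^\eps(f^\eps_\app,f^\eps_\app)-f^\eps_\app\|_Z\to0$.
\end{lem}

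\begin{proof}
We compare the first two terms with Duhamel's formula for \eqref{av}. The bounds in the proof of Lemma \ref{lem:Z} provide majorants independent of $\eps$. By dominated convergence, it suffices to prove convergence in $|\cdot|_{4;r}$, $r\in\{4,\infty\}$, for fixed $\xi$ and $\xi_1$. On the torus the mode $\xi=0$ is $O(\eps)$ by \eqref{dom}, so let $\xi\ne0$.

The source is a finite sum of terms $e^{-i\bc\varpi t/\eps}a(t)Q(e,e')$. Here $\varpi=j_1|\xi_1|+j_2|\xi_2|$, $a\in L^2\cap L^\infty$, and $e,e'$ are fixed macroscopic functions. We split the datum and the source according to $\Id=\sum_\iota P_\iota(\zeta)+(\Id-P(\zeta))$. Since $(\Id-P)\Pi=O(\eps)$, the exponential decay in $H$ and \eqref{lift} show that the last piece contributes $O(\eps)$.

For the branch $\iota$, we factor out $e^{-i\bc j_\iota|\xi|t/\eps}$. The remaining kernel satisfies
\[
e^{t\lambda_\iota(\eps\xi)/\eps^2+i\bc j_\iota|\xi|t/\eps}\longrightarrow e^{-\kappa_\iota|\xi|^2t}\qquad\text{in }L^1\cap L^\infty(\R_+),
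\]
which settles the term coming from the datum. For the source, \eqref{BGL} and $P_\iota\phi=O(\eps)$ give
\[
\eps^{-1}P_\iota Q(e,e')=-iP_\iota(v\cdot\xi\,\phi)-\eps^{-1}\lambda_\iota P_\iota\phi\longrightarrow P^0_\iota\cN_\xi(e,e')\qquad\text{in }H .
\]
We are left with the scalar factor
\[
\int_0^te^{-\kappa_\iota|\xi|^2(t-t')}e^{i\bc(j_\iota|\xi|-\varpi)t'/\eps}a(t')\dd t' .
\]
If $\varpi=j_\iota|\xi|$, this is the factor which appears in \eqref{av}. Otherwise it tends to zero in $L^4\cap L^\infty$. To see this, integrate by parts when $a\in\cC^1_c$, and use the density of such functions in $L^2$.
\end{proof}

\subsection{Convergence for data with four moments}

\begin{prop}\label{prop:long}
Let $T$ be a regular time. Let $f^\eps_0\to f_0$ in $X_4$, with $\Pi f_0=\Pi f_\ini$. For small $\eps$, the equation \eqref{B} with datum $f_0^\eps$ has a solution $f^\eps\in Z\cap\cC([0,T);X_3)$, and
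\[
\|f^\eps-f^\eps_\app-U^\eps f_{0,\bot}\|_Z\to0 .
\]
\end{prop}

\begin{proof}
Let $f_1=f^\eps_\app+U^\eps f_{0,\bot}$, which is bounded in $Z$. We look for $f^\eps=f_1+h$, where
\[
h=\mathcal S^\eps+2\Psi^\eps(f_1,h)+\Psi^\eps(h,h),\qquad\mathcal S^\eps=U^\eps f_0^\eps+\Psi^\eps(f_1,f_1)-f_1 .
\]
By Lemmas \ref{lem:Z} and \ref{lem:cons}, $\mathcal S^\eps\to0$ in $Z$. Given $\eta>0$, dominated convergence provides times $0=t_0<\dots<t_m=T$ such that $\|\one_{[t_{n-1},t_n)}g\|_{Z^4}\le\eta$ for each $n$. Put $z_n(h)=\|\one_{[0,t_n)}h\|_Z$. We cut $h$ at $t_{n-1}$ and use that $\Psi^\eps$ is causal. Lemma \ref{lem:Z} gives
\[
z_n\big(2\Psi^\eps(f_1,h)\big)\le C_1z_{n-1}(h)+\big(C\eta+o(1)\big)z_n(h),
\]
where $C$ and $C_1\ge1$ do not depend on $\eta$ or $\eps$. Take $C\eta=1/8$. For small $\eps$, the operator $2\Psi^\eps(f_1,\cdot)$ then has norm at most $1/2$ for the equivalent norm $\sum_n(4C_1)^{-n}z_n$, which does not depend on $\eps$. The contraction principle yields a solution with $\|h\|_Z\lesssim\|\mathcal S^\eps\|_Z$. The function $f^\eps$ is continuous in $X_3$ because $Q(f^\eps,f^\eps)$ is bounded in $X_3$.
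\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\step{1}{The linear initial layer}
For $h\in L^1_5$, Duhamel's formula gives $|S_\zeta(\tau)h-S_0(\tau)h|_4=O(|\zeta|)$, locally uniformly in $\tau$. By density and \eqref{free}, for every $h\in L^1_2$ and as $\zeta\to0$,
\begin{equation}\label{cont}
S_\zeta(\tau)h\to S_0(\tau)h\ \text{ in $L^1_2$, locally uniformly in $\tau$},\qquad S_\zeta(1)h\to S_0(1)h\ \text{ in }L^1_4 .
\end{equation}
If $h$ is microscopic, so is $S_0(1)h$. We apply Lemma \ref{lem:enlarge} from $\tau=1$. It shows that $|S_0(\tau)h|_2\lesssim e^{-\gamma\tau}|h|_2$, and that the first convergence is then uniform on $\R_+$. By dominated convergence in $\xi$, these statements carry over to $X_2$ and $X_4$, with $\zeta=\eps D$.

\step{2}{The whole space, and mean-free data on the torus}
Proposition \ref{prop:layer} gives a solution on $[0,\eps^2]$. By \eqref{layer} and \eqref{cont},
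\[
f^\eps(t)=\Pi f_\ini+e^{t\cL/\eps^2}f_{\ini,\bot}+o(1)\ \text{ in }X_2,\qquad f^\eps(\eps^2)\to\Pi f_\ini+e^{\cL}f_{\ini,\bot}\ \text{ in }X_4,
\]
the first uniformly on this interval. Proposition \ref{prop:long} continues the solution up to $T$, and uniformly for $t\ge\eps^2$,
\[
f^\eps(t)=f^\eps_\app(t-\eps^2)+U^\eps(t-\eps^2)e^{\cL}f_{\ini,\bot}+o(1)\ \text{ in }X_4 .
\]
By \eqref{tight}, $f^\eps_\app$ varies by $o(1)$ over a time $\eps^2$. Together with Step 1, this proves \eqref{main}. The solution is locally bounded in $X_4$ for $t>0$, and bounded in $X_2$ uniformly in $\eps$. It is unique by Proposition \ref{prop:uniq}.

\step{3}{Nonzero mean on the torus}
Let $\bar f=(\bar\rho,\bar u,\bar\theta)$ be the mean of $\Pi f_\ini$. Let $M^\eps$ be the Maxwellian with the same mean mass, momentum and energy as $M+\eps f^\eps_\ini$, and call $\mathsf r,\mathsf u,\Theta$ its density, velocity and temperature. Then $\mathsf r\to1$, $\Theta\to1$, $\mathsf u/\eps\to\bar u$ and $(M^\eps-M)/\eps\to\bar f$. The substitution
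\[
f^\eps(t,x,v)=\frac{M^\eps-M}\eps+\Theta^{-d/2}\,\tilde f\Big(\frac{\sqrt\Theta}{\mathsf r}t,\ x-\frac{\mathsf u}\eps t,\ \frac{v-\mathsf u}{\sqrt\Theta}\Big)
\]
turns \eqref{B} into the same equation for $\tilde f$, with parameter $\eps/\mathsf r$. The changes of velocity variable are uniformly bounded on $X_2$ and $X_k$, and tend strongly to the identity. So $\tilde f(0)$, whose macroscopic part is mean-free, converges in $X_2$ to $f_\ini-\bar f$.

By Galilean invariance, $f^0(t,x)=\bar f+g_0(t,x-t\bar u)$, where $g$ is the solution of \eqref{av} for this new datum. If $T<\infty$, a slightly larger time is still regular. Hence Step 2 applies to $\tilde f$ on the required interval.

The profiles $g(t)$ and $e^{\tau\cL}f_{\ini,\bot}$ are uniformly continuous and tend to zero at infinity; for $g$ and $T=\infty$, this follows from $g\in L^2_tH^s$. Even after multiplication by the acoustic phases, they stay in a compact subset of $X_2$. We may therefore replace $\sqrt\Theta/\mathsf r$, $\mathsf u/\eps$ and the change of velocity by their limits, except in these phases, at the cost of an error which is $o(1)$ uniformly in time. This gives \eqref{main} with
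\begin{equation}\label{acmean}
u^\eps_\ac(t,x)=\sum_{j=\pm1}\big(e^{-i\bc j\sqrt\Theta|D|t/\eps}g_j\big)(t,x-t\bar u).
\end{equation}
The stated properties of $u^\eps_\ac$ remain true, and so does \eqref{tight} for $f^\eps_\app=f^0+u^\eps_\ac$. Uniqueness follows again from Proposition \ref{prop:uniq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
We use the time $\tau$ and omit the superscript $\eps$. In the first two steps, $\alpha>2+d/p'$.

\step{1}{Splitting of the solution}
With $f$ given by Theorem \ref{thm:main}, consider the triangular system
\[
\begin{aligned}
\partial_\tau h_2&=\cB_{\eps D}h_2+\eps Q(h_2,h_2)+\cA f,&h_2(0)&=f_\app(0),\\
\partial_\tau h_1&=\cB_{\eps D}h_1+\eps Q(h_1,h_1+2h_2),&h_1(0)&=f(0)-f_\app(0)=f_{\ini,\bot}.
\end{aligned}
\]
By \eqref{A}, $\cA f$ is bounded in $E^\beta$. By \eqref{Bc} and Lemma \ref{lem:Q}, for small $\eps$ the first equation is solved by contraction, with $h_2$ bounded in $E^\beta$ uniformly in $\tau$ and $\eps$. For the second one,
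\[
Q(h_1,h_1+2h_2)^\circ\lesssim\Gamma(h_1^\circ,h_1^*)+\big(\Gamma(h_1^\circ,W)+\Gamma(W,h_1^\circ)\big)\sup_\tau\|h_2\|_{E^\beta},
\]
and differences satisfy the analogous bound. So \eqref{Ba} and Lemma \ref{lem:Q} give, again by contraction, a solution with
\[
|h_1^*+\nu h_1^\circ|_{p,\alpha}\le C\|h_1(0)\|_{\cE^{p,\alpha}}.
\]

The difference $h=f-h_1-h_2$ solves $\partial_\tau h=\cB_{\eps D}h+\eps Q(h,f+h_1+h_2)$, with $h(0)=0$. Choose $k\in(3,4]$ with $k<\alpha+1-d/p'$. Then $f_\ini\in X_{k-1}$, and $h_1+h_2$ is locally integrable in $X_k$ up to $\tau=0$. So $f$ and $h_1+h_2$ are regular in the sense of the proof of Proposition \ref{prop:uniq}. Since \eqref{ab} also holds with $\cB$ in place of $\cL$, the first step of that proof gives $h=0$.

\step{2}{The Gaussian part}
Let $h_3$ solve $\partial_\tau h_3=\cB_{\eps D}h_3+\cA e^{\tau\cL}f_{\ini,\bot}$ with $h_3(0)=0$, and set
\[
u_1=h_1+h_3,\qquad u_\infty=h_2-h_3-f_\app .
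\]
By \eqref{Bc}, $\|h_3\|_{E^\beta}\lesssim e^{-\gamma\tau}\|f_{\ini,\bot}\|_{X_2}$. Hence $u_1$ satisfies the required bound.

Let $f_N=\one_{|D|\le N}f_\app$. Since $\cL f_N=0$, the function $h_2-h_3-f_N$ solves the equation associated with $\cB_{\eps D}$, with datum $(f_\app-f_N)(0)$ and source
\[
\eps Q(h_2,h_2)+\cA\big(f-f_N-e^{\tau\cL}f_{\ini,\bot}\big)-(\partial_\tau+\eps v\cdot\nabla_x)f_N .
\]
By \eqref{Bc}, \eqref{main} and \eqref{tight},
\[
\limsup_{\eps\to0}\ \sup_\tau\|u_\infty\|_{E^\beta}\lesssim\sup_{\eps,\tau}\|f_\app-f_N\|_{E^\beta},
\]
and the right-hand side tends to zero as $N\to\infty$.

\step{3}{The case $(p,\alpha)=(1,2)$}
If $f_{\ini,\bot}=0$, then $f_\ini\in\cE^{1,4}$ and the previous steps apply. Otherwise we use the last part of Proposition \ref{prop:layer}. Uniformly for $\tau\le1$, both $S_{\eps D}(\tau)\Pi f_\ini$ and $f_\app$ tend to $\Pi f_\ini$ in $H^s_xH$, which embeds in $\cE^{1,4}$. So for $\tau\le1$ and small $\eps$,
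\[
\|f-f_\app\|_{\cE^{1,2}}+\tau^2\|f-f_\app\|_{\cE^{1,4}}\le C\|f_{\ini,\bot}\|_{\cE^{1,2}}+o(1)\le2C\|f_{\ini,\bot}\|_{\cE^{1,2}}.
\]
On this interval we take $u_1=f-f_\app$ and $u_\infty=0$. From $\tau=1$ on, we repeat Steps 1 and 2 with $(p,\alpha)=(1,4)$, $h_2(1)=f_\app(1)$, $h_1(1)=f(1)-f_\app(1)$ and $h_3(1)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(1) For every $n$, the function $\jb v^{2-\alpha}\one_{|v|\ge n}$ is not in $L^{p'}$. By duality, there is a profile $\phi^n$ of the required type, supported in $\{|v|\ge n\}$, with $|\phi^n|_{p,\alpha}\le1/n$. Then $\Pi(a\phi^n)\to(0,0,a/d)$. For each $n$, the fluid velocity vanishes, so \eqref{INSF} is a heat equation and Theorem \ref{thm:main} applies with $T=\infty$. The acoustic term and the initial layer have no well-prepared part. It suffices to take $\phi_\eps=\phi^{n(\eps)}$, with $n(\eps)\to\infty$ slowly enough.

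(2) Apply \eqref{uncoll} to $h_0=\phi_\eps$. By \eqref{damp},
\[
|S_\zeta(1)\phi_\eps|_4\lesssim e^{-cL_\eps}+\int_0^1\tau^{\gamma\delta^2}\|\jb vh^{\rm u}\|_\tau\dd\tau\lesssim L_\eps^{-\gamma\delta^2}.
\]
For each $\xi\ne0$ this tends to zero, since $\eps^2\log L_\eps\to\infty$. By dominated convergence and \eqref{layer}, $f^\eps(\eps^2)\to0$ in $X_4$. We conclude by Proposition \ref{prop:long}, applied with zero limiting datum.
\end{proof}

\appendix
\section{Technical estimates}

\begin{lem}\label{lem:prod}
For nonnegative functions $a,b$ of $\xi$,
\[
\|a\star b\|_{(s)}\lesssim\|\chi a\|_{(s)}\|\chi b\|_{(s)},\qquad\big\|\one_{\xi\ne0}|\xi|^{-1/2}(a\star b)\big\|_{(s)}\lesssim\|a\|_{(s)}\|b\|_{(s-1/2)}.
\]
\end{lem}

\begin{proof}
Since $d\ge2$ and $s>d/2$, the function $\chi^{-1}\jb\xi^{-s}$ is square integrable, so $\|a\|_{L^1}\lesssim\|\chi a\|_{(s)}$. If the larger of the two frequencies in the convolution, say $\xi_1$, has modulus at least $1$, then $\jb\xi^s\lesssim\chi(\xi_1)\jb{\xi_1}^s$ and Young's inequality applies. The remaining part is trivial on the torus. On $\R^d$, for $a,b$ supported in the unit ball, the embedding $\dot H^{d/4}\subset L^4$ gives
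\[
\|a\star b\|_{L^2}\lesssim\||\xi|^{d/4}a\|_{L^2}\||\xi|^{d/4}b\|_{L^2},
\]
and $|\xi|^{d/4}\le\chi$ there. This proves the first bound.

On $\{|\xi|\ge1\}$, the second bound is the classical product law $H^s\cdot H^{s-1/2}\subset H^{s-1/2}$. On $\{|\xi|<1\}$, we use $\|a\star b\|_{L^\infty}\le\|a\|_{L^2}\|b\|_{L^2}$ and the local square integrability of $|\xi|^{-1/2}$.
\end{proof}

\end{document}
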